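\documentclass{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\Nc}{\mathcal{N}}

\title{A Tangent Line Approach to the Error Exponent for\\ Detection of Gauss-Markov Fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Neyman-Pearson detection of a sampled Gauss-Markov field in white noise is revisited. A short, self-contained proof is given of the error exponent formula of Sung, Tong and Poor, in both its innovations form and its spectral form, for every level and every correlation coefficient $0\le a\le 1$. The exponent and the innovation variance under the null hypothesis are each identified as the intercept of a tangent line, by comparing the model with itself at a nearby signal-to-noise ratio (SNR). No probabilistic limit theorem or Toeplitz eigenvalue theorem is needed. The phase transition at unit SNR follows, with an explicit formula for the best sensor spacing.
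\end{abstract}

\section{Introduction}

A sensor network that pays for each transmission needs to know how much one more sample improves its decision. For a correlated field the answer depends on how far apart the samples are. Sung, Tong and Poor \cite{STP05,STP06} determined this dependence for the stationary solution of
\[
\frac{ds(x)}{dx}=-As(x)+Bu(x),\qquad x\ge 0,
\]
where $A\ge0$, $u$ is white Gaussian noise, and $s(x)\sim\Nc(0,\Pi_0)$ with $\Pi_0>0$. Sensors a distance $\Delta$ apart see field values $s_1,\dots,s_n$, and the hypotheses on their measurements are
\begin{equation}\label{eq:hyp}
H_0:\ y_i=w_i,\qquad\qquad H_1:\ y_i=s_i+w_i,\qquad i=1,\dots,n.
\end{equation}
The $w_i$ are i.i.d.\ $\Nc(0,\sigma^2)$ and independent of the field. The SNR is $\Gamma=\Pi_0/\sigma^2$.

Let $P_M$ be the least miss probability among all detectors, randomized or not, whose false alarm probability is at most $\alpha\in(0,1)$. The main theorem of \cite{STP05} evaluates the error exponent\footnote{The minus sign is omitted in eq.~(3) of \cite{STP05} and is present in \cite{STP06}.}
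\[
K=\lim_{n\to\infty}-\frac1n\log P_M .
\]
Our purpose is to give a simpler proof of that theorem.

\subsection{Summary of Results}

Take $\sigma^2=1$, and let $r(\Gamma)$ be the steady-state innovation variance under $H_1$, viewed as a function of the SNR. It is the root of a quadratic. We show that it determines the steady-state innovation variance $\tilde R_e$ under $H_0$ and the exponent $K$ by the same rule:
\[
\tilde R_e=\Big(1-\Gamma\frac{d}{d\Gamma}\Big)\,r,
\qquad\qquad
K=\Big(1-\Gamma\frac{d}{d\Gamma}\Big)\,\frac12\log r .
\]
Each identity comes from one inequality between the models at SNR $\Gamma$ and SNR $t\Gamma$, which gives the existence of the limit together with its value. The innovations formula of \cite{STP05} is then the chain rule. The spectral formula follows on writing $\log r$ as the mean of the log spectrum.

We also recover the phase transition of \cite[Theorems 3 and 4]{STP05} from the sign of a quadratic, and we solve the implicit equation given there for the optimal correlation.

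\subsection{Related Work}

The proof of the theorem appears in \cite{STP06}. It starts from a general result that identifies $K$ with the almost-sure limit of the normalized log-likelihood ratio under $H_0$. That limit is found from Schweppe's innovations representation \cite{Schweppe}, the convergence of the Kalman filter, and a strong law for the squared innovations, which are dependent under $H_0$. The spectral form is derived there from the Toeplitz distribution theorem \cite{GS} and an almost-sure limit theorem for quadratic forms. Hachem, Moulines and Roueff \cite{HMR} extend the analysis to irregular sampling. Abou Faycal, Fahs and Issa \cite{AFI} obtain the spectral form for absolutely summable covariances, using typical sets, Toeplitz asymptotics and a central limit theorem. See also Burnashev \cite{Burnashev} for a non-asymptotic treatment of Stein's lemma.

The concentration step in such proofs can be shortened by Chebyshev's inequality. One must then still find the asymptotics of both the determinant and the trace of the inverse of the covariance matrix, and separately analyze the innovations under $H_0$. In the proof below only the determinant is computed. We never find the filter coefficients, or the mean or variance of the log-likelihood ratio.

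The individual tools are classical, and we prove what we use. Differencing to obtain a banded covariance is a standard device \cite{Ansley}, and the recursion it yields is the scalar Riccati recursion. The Gaussian integral (\ref{eq:Z}) is the discrete form of a formula of Collins and Van Trees \cite[Ch.~2]{VanTrees}. The Chernoff and H\"older bounds (\ref{eq:bounds}) are the usual route to Stein's lemma through R\'enyi divergences; see \cite{Chernoff,ON,HT}. Lemma~\ref{lem:tangent} is the familiar differentiability argument behind the envelope theorem and behind exponential convergence in \cite{Ellis}. Derivatives of mutual information with respect to SNR are the subject of \cite{GSV}. Our contribution is to combine these so that one comparison of SNRs yields both $\tilde R_e$ and $K$.

\section{System Model}

Put $a=e^{-A\Delta}\in[0,1]$ and $Q=\Pi_0(1-a^2)$. As in \cite{STP05}, the sampled field obeys
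\begin{equation}\label{eq:model}
s_{i+1}=as_i+u_i,\qquad s_1\sim\Nc(0,\Pi_0),\qquad u_i\sim\Nc(0,Q),
\end{equation}
with $s_1,u_1,u_2,\dots$ independent. It is stationary, and $(s_1,\dots,s_n)$ has covariance $\Pi_0C_n$, where $C_n=[a^{|i-k|}]_{i,k\le n}$.

The innovation $e_n$ is $y_n$ minus its least-squares linear prediction from $y_1,\dots,y_{n-1}$, with the predictor designed for $H_1$. We write $R_n$ for the variance of $e_n$ under $H_1$, and $\tilde R_n$ for the variance of the same linear combination under $H_0$.

\section{Error Exponent}

The following is Theorem 1 of \cite{STP05}.

\begin{theorem}[Error exponent]\label{thm:main}
Let $0<\alpha<1$ and $0\le a\le1$ in the model (\ref{eq:hyp}), (\ref{eq:model}). The limits $R_e=\lim R_n$, $\tilde R_e=\lim\tilde R_n$ and $K$ exist, and whatever the value of $\alpha$,
\begin{equation}\label{eq:K}
K=\frac12\log\frac{R_e}{\sigma^2}+\frac12\,\frac{\tilde R_e}{R_e}-\frac12 .
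\end{equation}
Here $R_e=P+\sigma^2$, with
\begin{align}
P&=\frac{\sqrt{[\sigma^2(1-a^2)-Q]^2+4\sigma^2Q}-\sigma^2(1-a^2)+Q}{2},\label{eq:P}\\
\tilde R_e&=\sigma^2\Big(1+\frac{a^2P^2}{P^2+2\sigma^2P+(1-a^2)\sigma^4}\Big).\label{eq:Rt}
\end{align}
Moreover, with $D$ the Kullback-Leibler divergence,
\begin{equation}\label{eq:spec}
K=\frac1{2\pi}\int_0^{2\pi}D\big(\Nc(0,\sigma^2)\,\|\,\Nc(0,S_y(\omega))\big)\,d\omega,
\qquad S_y(\omega)=\sigma^2+\frac{Q}{1-2a\cos\omega+a^2}.
\end{equation}
\end{theorem}

At $a=1$ the fraction in (\ref{eq:Rt}) is $0/0$. It is read as $0$, which is its limit as $a\uparrow1$ because it is at most $P/(2\sigma^2)$.

We use the following fact twice.

\begin{lemma}[Tangent line]\label{lem:tangent}
Let $g:(0,\infty)\to\mathbb R$ be differentiable at $\Gamma$. Suppose that real numbers $v_n$ satisfy, for each fixed positive $t\ne1$,
\[
g(t\Gamma)\le t\,g(\Gamma)+(1-t)\,v_n+o(1)\qquad(n\to\infty).
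\]
Then $v_n\to g(\Gamma)-\Gamma g'(\Gamma)$.
\end{lemma}

\begin{proof}
The quotient $[g(t\Gamma)-tg(\Gamma)]/(1-t)$ is at most $\liminf v_n$ if $t<1$, and at least $\limsup v_n$ if $t>1$. As $t\to1$ it tends to $g(\Gamma)-\Gamma g'(\Gamma)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Dividing the data by $\sigma$, we may assume $\sigma^2=1$, so that $Q=\Gamma(1-a^2)$. We fix $a$ and regard all quantities as functions of $\Gamma>0$.

\medskip\noindent\emph{Step 1: the variance under $H_1$.}
Let $d_n=\det(I+\Gamma C_n)$ and $d_0=1$. A unit triangular transformation of the data preserves the determinant of their covariance. Passing to the innovations, which are uncorrelated under $H_1$, gives $d_n=R_1\cdots R_n$. Passing instead to $y_1$ and
\[
y_i-ay_{i-1}=u_{i-1}+w_i-aw_{i-1}\qquad(i\ge2)
\]
gives a tridiagonal covariance, with diagonal $(1+\Gamma,c,\dots,c)$, where $c=1+a^2+Q$, and with off-diagonal entries $-a$. Hence $d_{n+1}=cd_n-a^2d_{n-1}$, that is, $R_{n+1}=c-a^2/R_n$.

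By stationarity $R_n$ is nonincreasing, since a longer past cannot worsen the prediction. Also $R_n\ge1$, since $w_n$ is independent of $s_n$ and of the past. So $R_n$ converges to some $r=R_e\ge1$, and
\begin{equation}\label{eq:r}
r+\frac{a^2}{r}=1+a^2+Q,\qquad\qquad \frac1n\log d_n\to\log r .
\end{equation}
Thus $P=r-1$ is the unique nonnegative solution of $P^2+(1-a^2-Q)P-Q=0$, which is (\ref{eq:P}). In particular $r$ is differentiable in $\Gamma$: the radicand in (\ref{eq:P}) is positive if $a<1$, and $r\equiv1$ if $a=1$.

\medskip\noindent\emph{Step 2: the variance under $H_0$.}
Under $H_1$, the noise contributes $\tilde R_n$ to the variance of $e_n$ and the signal contributes $R_n-\tilde R_n$. Multiply the signal power by $t$ and keep the predictor unchanged. Its error variance becomes $\tilde R_n+t(R_n-\tilde R_n)$. The best predictor for SNR $t\Gamma$ does at least as well, so
\[
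R_n(t\Gamma)\le t\,R_n(\Gamma)+(1-t)\,\tilde R_n(\Gamma).
\]
Step 1 and Lemma~\ref{lem:tangent} with $g=r$ give $\tilde R_n\to\tilde R_e=r-\Gamma r'$.

If $a=1$, this equals $1$. If $a<1$, differentiating the equation in (\ref{eq:r}) gives $\Gamma r'(1-a^2/r^2)=Q$, and rearranging it gives $Qr=P(r-a^2)$. Therefore
\begin{equation}\label{eq:rprime}
\Gamma r'=\frac{Pr(r-a^2)}{r^2-a^2},\qquad\qquad
\tilde R_e=1+P-\Gamma r'=1+\frac{a^2P^2}{r^2-a^2},
\end{equation}
which is (\ref{eq:Rt}).

\medskip\noindent\emph{Step 3: the miss probability.}
Let $p_0$ and $p_1$ be the densities of $\Nc(0,I)$ and $\Nc(0,\Sigma)$, where $\Sigma=I+\Gamma C_n$. For $t>0$ the quadratic form in the exponent of $p_0^tp_1^{1-t}$ has matrix $tI+(1-t)\Sigma^{-1}=\Sigma^{-1}(I+t\Gamma C_n)$. This is a product of commuting positive definite matrices, so the Gaussian integral converges and
\begin{equation}\label{eq:Z}
Z:=\int p_0^{\,t}\,p_1^{1-t}=\sqrt{\frac{d_n(\Gamma)^t}{d_n(t\Gamma)}} .
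\end{equation}
We claim that
\begin{equation}\label{eq:bounds}
Z\,P_M^{\,t-1}\ \ge\ \begin{cases}(1-\alpha)^t,&t>1,\\ \alpha,&0<t<1.\end{cases}
\end{equation}
For $t>1$, take any detector of level $\alpha$, and let $\psi(y)\in[0,1]$ be its probability of deciding $H_0$. Its miss probability is $\int\psi p_1$, and H\"older's inequality gives
\[
1-\alpha\le\int\frac{p_0}{p_1}\,\psi p_1\le Z^{1/t}\Big(\int\psi p_1\Big)^{(t-1)/t}.
\]
This proves the first case, and shows that $P_M>0$. For $t<1$, choose $\tau>0$ with $\tau^{1-t}Z=\alpha$, and decide $H_0$ when $p_0>\tau p_1$. On the complementary set $p_0\le\tau^{1-t}p_0^tp_1^{1-t}$, so the false alarm probability is at most $\alpha$. The miss probability is at most $1/\tau$. Hence $P_M^{\,t-1}\ge\tau^{1-t}=\alpha/Z$, which is the second case.

Now take logarithms in (\ref{eq:bounds}) and divide by $n$. By (\ref{eq:Z}) and (\ref{eq:r}),
\[
\tfrac12\log r(t\Gamma)\le t\cdot\tfrac12\log r(\Gamma)+(1-t)\Big(-\frac1n\log P_M\Big)+o(1).
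\]
Lemma~\ref{lem:tangent} with $g=\frac12\log r$ shows that $K$ exists and
\begin{equation}\label{eq:Kr}
K=\frac12\Big(\log r-\frac{\Gamma r'}{r}\Big).
\end{equation}
Since $\Gamma r'=r-\tilde R_e$, this is (\ref{eq:K}).

\medskip\noindent\emph{Step 4: the spectral form.}
If $a=1$, then $r\equiv1$ and $S_y=1$ on $(0,2\pi)$, so both sides of (\ref{eq:spec}) vanish. If $a<1$, then (\ref{eq:r}) gives
\[
S_y(\omega)=r\,\frac{|1-(a/r)e^{j\omega}|^2}{|1-ae^{j\omega}|^2}.
\]
For $0\le b<1$ the function $\log|1-be^{j\omega}|=-\sum_{k\ge1}b^k\cos(k\omega)/k$ has mean zero. Hence $\log r=\frac1{2\pi}\int_0^{2\pi}\log S_y\,d\omega$. The integrand is smooth in $(\Gamma,\omega)$, and $\Gamma\,\partial_\Gamma\log S_y=1-1/S_y$. So (\ref{eq:Kr}) becomes
\[
K=\frac1{2\pi}\int_0^{2\pi}\frac12\Big(\log S_y+\frac1{S_y}-1\Big)d\omega ,
\]
and this integrand is $D(\Nc(0,1)\,\|\,\Nc(0,S_y))$.
\end{proof}

\subsection{Properties of Error Exponent}

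The function $\log S+1/S-1$ vanishes at $S=1$ and increases for $S>1$. By (\ref{eq:spec}), $K$ is therefore positive and increasing in $\Gamma$ when $a<1$. The dependence on $a$ is described next. Apart from uniqueness and the formula (\ref{eq:am}), the statement is from \cite{STP05,STP06}.

\begin{theorem}[$K$ vs.\ correlation]\label{thm:corr}
If $\Gamma\ge1$, then $K$ is strictly decreasing in $a\in[0,1]$. If $0<\Gamma<1$, then $K$ has a unique maximizer $a_m\in(0,1)$, and
\begin{equation}\label{eq:am}
a_m^2=1-\frac{2\Gamma}{1+\Gamma-\Gamma^2+\sqrt{2-\Gamma^2}} .
\end{equation}
In particular $a_m\to1$ as $\Gamma\to0$. With $r=R_e/\sigma^2$, the value $a_m$ is the only solution in $[0,1)$ of
\begin{equation}\label{eq:implicit}
[1+a^2+\Gamma(1-a^2)]^2-2\big(r+a^4/r\big)=0 .
\end{equation}
\end{theorem}

\begin{proof}
Take $\sigma^2=1$ and put $\xi=P/\Gamma$. Then $\xi\in[0,1]$, because $1\le r\le R_1=1+\Gamma$. Put also $h=2+(\Gamma-1)\xi>0$. The quadratic for $P$ can be written as
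\begin{equation}\label{eq:xi}
1-a^2=\frac{P^2}{\Gamma+(\Gamma-1)P}=\frac{\Gamma\xi^2}{1+(\Gamma-1)\xi}.
\end{equation}
The last expression increases strictly from $0$ to $1$ on $[0,1]$, since its derivative in $\xi$ has the sign of $\xi h$. So for fixed $\Gamma$, $\xi$ decreases from $1$ to $0$ as $a$ goes from $0$ to $1$.

For fixed $a<1$, logarithmic differentiation of (\ref{eq:xi}) in $\Gamma$ gives
\[
\frac{2P'}{P}=\frac{r+(\Gamma-1)P'}{\Gamma+(\Gamma-1)P},
\qquad\text{that is,}\qquad
\frac{\Gamma r'}{r}=\frac Ph .
\]
By (\ref{eq:Kr}), $2K=\log(1+\Gamma\xi)-\Gamma\xi/h$, and this also holds at $a=1$. For fixed $\Gamma$ we obtain
\[
\frac{\partial(2K)}{\partial\xi}=\frac{\Gamma\,(h^2-2r)}{rh^2},
\qquad\qquad
h^2-2r=2-2(2-\Gamma)\xi+(1-\Gamma)^2\xi^2 .
\]
If $\Gamma\ge1$, this quadratic is at least $2(1-\xi)$, so $K$ is strictly increasing in $\xi$ and strictly decreasing in $a$. If $\Gamma<1$, the quadratic equals $2$ at $\xi=0$ and $\Gamma^2-1<0$ at $\xi=1$. It therefore has exactly one zero in $[0,1]$, namely $\xi=2/(2-\Gamma+\sqrt{2-\Gamma^2})$, and this is the unique maximizer of $K$. Substitution in (\ref{eq:xi}) gives (\ref{eq:am}).

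Finally, for $a<1$, comparing $\Gamma r'/r=P/h$ with (\ref{eq:rprime}) shows that $h=(r^2-a^2)/(r-a^2)$. Hence
\[
(r-a^2)^2(h^2-2r)=r^2\big[(r+a^2/r)^2-2(r+a^4/r)\big].
\]
By (\ref{eq:r}), equation (\ref{eq:implicit}) is thus equivalent to $h^2=2r$.
\end{proof}

\subsection{Sensor Placement}

Let $A>0$. By Theorem~\ref{thm:corr}, wider spacing always improves the exponent when $\Gamma\ge1$. When $\Gamma<1$, the best spacing $\Delta^*=-(\log a_m)/A$ of \cite{STP05} is
\[
\Delta^*=-\frac1{2A}\log\Big(1-\frac{2\Gamma}{1+\Gamma-\Gamma^2+\sqrt{2-\Gamma^2}}\Big).
\]
It is asymptotic to $(\sqrt2-1)\Gamma/A$ as $\Gamma\to0$, and it tends to infinity as $\Gamma\uparrow1$.

\section{Conclusions}

The error exponent theorem of Sung, Tong and Poor follows from a tridiagonal determinant, a Gaussian integral and two applications of a tangent line argument. Step 3 uses the Markov structure only through the limit of the determinants. It therefore applies to any zero-mean Gaussian signal in white Gaussian noise: if the mutual information per sample, $\frac1{2n}\log\det(I+\Gamma C_n)$, converges at every SNR to a finite limit $\mathcal I(\Gamma)$, then $K=\mathcal I-\Gamma\mathcal I'$ wherever $\mathcal I$ is differentiable.

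\end{document}
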